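\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{IMThm}{Main Theorem}
\newtheorem{Main}{Main Theorem}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Note}{Note}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[Weingarten surfaces and the neutral metric]
{Weingarten Surfaces and the Neutral Metric on Line Space: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guilfoyle and Klingenberg showed that a surface in $\E^3$, or a space-like
surface in $\E^3_1$, is Weingarten exactly when its normal congruence is flat
for the neutral K\"ahler metric on the space of lines. We obtain this from one
exterior derivative, which shows that the congruence has connection form
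$d\lambda_2/(\lambda_1-\lambda_2)$, where $\lambda_1,\lambda_2$ are the
principal curvatures. We also prove their theorems on the isometries and
geodesics of the metric without solving a differential equation. Both
signatures are treated at once.
\end{abstract}

\maketitle

\section{Lines in $\E^3$ and $\E^3_1$}

Let $\E$ denote $\mathbb{R}^3$ with the inner product
\[
\la\cdot,\cdot\ra=(dx^1)^2+(dx^2)^2+\epsilon(dx^3)^2,\qquad \epsilon=\pm1,
\]
so that $\E$ is $\E^3$ or $\E^3_1$. Words in parentheses refer to the
Lorentzian case. Write $\LL$ for the space of oriented (future-pointing
time-like) lines, and $N$ for the sphere $S^2$ (the hyperbolic plane $H^2$) of
their directions $n$, normalised by $\la n,n\ra=\epsilon$. A line has a unique
point $p$ orthogonal to its direction, and the pair $(n,p)$ identifies $\LL$
with $TN$.

The space $TN$ carries a K\"ahler metric $\G$ of neutral signature, whose
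definition is recalled in the next section. Guilfoyle and Klingenberg
\cite{GK2} prove three main theorems about it, and we give short proofs of all
three. By a \emph{motion} we mean an element of the identity component of the
isometry group of $\E$.

\begin{IMThm}
The action on lines is an isomorphism from the group of motions onto the
identity component of the isometry group of $(\LL,\G)$.
\end{IMThm}

\begin{IMThm}
The geodesics of $\G$ are orbits of one-parameter groups of motions. More
precisely, the geodesics through a line are its orbits under the one-parameter
groups of transvections at that line.
\end{IMThm}

In \cite{GK1,GK2} these are found by integrating the Killing and geodesic
equations in holomorphic coordinates. Here the first is linear algebra with the
Ricci tensor. The second is Cartan's argument for symmetric spaces, applied to
the half-turn about a line. That $\LL$ is a symmetric space is known: see
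\cite{AGK}, and \cite{Sal} for the invariant metrics in the Euclidean case.

The third theorem gives the published version of \cite{GK2} its title. As in
the proof given there, a surface is \emph{Weingarten} if its principal
curvatures satisfy $d\lambda_1\wedge d\lambda_2=0$.

\begin{IMThm}
Let $\Sigma\subset\LL$ be the congruence of oriented normals of a $C^2$
(space-like) surface $S$ in $\E$. The Lorentzian metric that $\G$ induces on
$\Sigma$ has zero scalar curvature if and only if $S$ is Weingarten.
\end{IMThm}

The induced metric is Lorentzian precisely off the umbilics, and both
conditions are imposed there. Each involves derivatives, whose existence we
take to be part of the condition: $\lambda_1,\lambda_2$ are to be $C^1$ in the
one case, and $\Sigma$ is to be $C^2$ in the other. This is no more than the
proof in \cite{GK2} uses tacitly.

That proof passes through spin coefficients and the support function, and
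treats flat surfaces separately. Analogues in curved space forms are due to
Georgiou and Guilfoyle \cite{GG} and to Anciaux \cite{An}, who uses the Gauss
equation of the Lagrangian immersion. The expression \eqref{e:ind} for the
induced metric is in \cite{AGR}.

The closest argument to ours is classical. One introduces curvature-line
coordinates, writes the metric as $2F\,du\,dv$, and evaluates $(\log F)_{uv}$
by the Codazzi equations. To our recollection, the flatness of this form on a
Weingarten surface goes back to Weingarten himself, in connection with Lie's
theorem that the lines of curvature can then be found by quadratures. See
\cite{Ei} for the classical theory and \cite{Mi,Wo} for related flat metrics.
Our proof dispenses with the coordinates and with any prior knowledge of the
Codazzi equations or of the connection of $S$ or $\LL$. It differentiates
$dn-\lambda_j\,dx$ once and reads off the connection form of $\Sigma$.

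Section 2 puts $\G$ in vector form and finds its Ricci tensor. Section 3 proves
the Main Theorems and ends with the question of differentiability. The proof of
Main Theorem 3 uses only Proposition \ref{p:metric} from Section 2.

\section{The Neutral Metric on $\LL$}

Define the cross product by $\la a\times b,c\ra=\det(a,b,c)$. The plane
$T_nN=n^\perp$ is positive definite, and $ju=n\times u$ is its rotation through
a right angle.

The Levi-Civita connection of $N$ represents the velocity of a curve $(n,p)$ in
$TN$ by a pair $(a,b)$, where $a=\dot n$ and $b$ is the component of $\dot p$
in $n^\perp$. The K\"ahler structure of \cite{GK1,GK2} consists of
$\mathbb{J}=j\oplus j$, the canonical symplectic form
\[
\Omega\big((a,b),(a',b')\big)=\la a,b'\ra-\la b,a'\ra,
\]
and $\G=\Omega(\mathbb{J}\cdot,\cdot)$. Other conventions multiply $\G$ by a
non-zero constant, which affects none of the Main Theorems.

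The following is the angular momentum description of \cite{GK1}. In Pl\"ucker
coordinates the metric goes back to Study.

\begin{Prop}\label{p:metric}
For any choice of a point $x$ on each line of a family, and with $m=x\times n$,
\begin{equation}\label{e:G}
\G=2\det(n,dn,dx)=2\la dn,dm\ra .
\end{equation}
\end{Prop}

\begin{proof}
The square length of $(a,b)$ is
$\la ja,b\ra-\la jb,a\ra=2\det(n,\dot n,\dot p)$. Replacing $p$ by $x=p+rn$
adds $\dot rn+r\dot n$ to the last column and leaves the determinant unchanged.
Finally $\la\dot n,\dot x\times n+x\times\dot n\ra=\det(n,\dot n,\dot x)$.
\end{proof}

The vector $m$ does not depend on the choice of $x$, and $(n,m)$ embeds $\LL$
in $\E\oplus\E$ as the set where $n\in N$ and $\la n,m\ra=0$. The motion
$x\mapsto Rx+a$ acts by
\[
(n,m)\mapsto(Rn,\,Rm+a\times Rn).
\]
This action is transitive, and it is isometric by the first expression in
\eqref{e:G}. So we may work at the $x^3$-axis $\gamma_0=(n_0,0)$. A tangent
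vector there is a pair $(u,v)=(\dot n,\dot m)$ of vectors in $n_0^\perp$. With
$g=\la dn,dn\ra$, the metric of $N$ pulled back to $\LL$, we have
\begin{equation}\label{e:forms}
\G=2\la u,v\ra,\qquad\qquad g=\la u,u\ra .
\end{equation}
Rotation about $\gamma_0$ by $A\in SO(2)$, followed by translation by $tn_0$,
fixes $\gamma_0$ and has derivative
\begin{equation}\label{e:screw}
(u,v)\mapsto(Au,\,Av+t\,jAu).
\end{equation}

The next formula appears in holomorphic coordinates in \cite{GK1}.

\begin{Prop}\label{p:ric}
The Ricci tensor of $\G$ is $2\epsilon g$.
\end{Prop}

\begin{proof}
By \eqref{e:G}, $\G$ is induced by the flat metric
$(a,b)\cdot(a',b')=\la a,b'\ra+\la a',b\ra$ on $\E\oplus\E$. The normal space
of $\LL$ is spanned by the null vectors $P=(n,m)$ and $Q=(0,n)$, with
$P\cdot Q=\epsilon$. Since $dP\cdot dP=\G$ and $dQ\cdot dP=g$, the second
fundamental form is
\[
\II=-\epsilon(g\,P+\G\,Q).
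\]
By \eqref{e:forms} the $\G$-trace of $g$ is zero, so
$\operatorname{tr}\II=-4\epsilon Q$. The contracted Gauss equation gives
\[
\operatorname{Ric}(X,X)=\II(X,X)\cdot\operatorname{tr}\II
-\operatorname{tr}\big(\II(X,\cdot)\cdot\II(X,\cdot)\big)
=4\epsilon g(X,X)-2\epsilon g(X,X).\qedhere
\]
\end{proof}

\section{Isometries, Geodesics and Congruences}

\subsection{Isometries}

We use the standard fact that an isometry of a connected pseudo-Riemannian
manifold is determined by its value and derivative at one point
\cite[Chapter 3]{ON}.

\begin{Main}
The action on lines is an isomorphism from the group of motions onto the
identity component of the isometry group of $(\LL,\G)$.
\end{Main}

\begin{proof}
The motions form a connected group of isometries of $\LL$. They act faithfully,
since each point of $\E$ is the intersection of two lines of $\LL$.

Conversely, let $f$ lie in the identity component. After composing with a
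motion, we may assume that $f$ fixes $\gamma_0$. By Proposition \ref{p:ric},
$f$ preserves $g$. The kernel of $g$ is tangent to the fibres of $\LL\to N$, so
$f$ covers an isometry of $N$, and this preserves orientation because $f$ is in
the identity component. Hence, at $\gamma_0$,
\[
df(u,v)=(Au,\,Bu+Cv),\qquad A\in SO(2).
\]
Invariance of $\G$ reads $\la Au,Bu+Cv\ra=\la u,v\ra$ for all $u,v$. Thus $C=A$
and $Bu\perp Au$ for all $u$, so that $B=t\,jA$ for some real $t$. Therefore
$df$ is the derivative \eqref{e:screw} of a motion fixing $\gamma_0$, and $f$
equals that motion.
\end{proof}

\subsection{Geodesics}

The half-turn $\sigma$ about $\gamma_0$ has derivative $-\mathrm{Id}$ at
$\gamma_0$, by \eqref{e:screw}. Thus half-turns about lines are the geodesic
symmetries of $\LL$. The one-parameter groups of \emph{transvections} at
$\gamma_0$ are the groups of motions $\phi_s$ with
$\sigma\phi_s\sigma=\phi_{-s}$. For such a group, $\phi_s$ is the product of
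the half-turns about $\phi_{s/2}(\gamma_0)$ and $\gamma_0$.

\begin{Main}
The geodesics of $\G$ are orbits of one-parameter groups of motions. More
precisely, the geodesics through a line are its orbits under the one-parameter
groups of transvections at that line.
\end{Main}

\begin{proof}
We may take the line to be $\gamma_0$. Let $c(s)=\phi_s(\gamma_0)$ be an orbit
of transvections. Since $\sigma(c(s))=c(-s)$, the covariant acceleration of $c$
at $s=0$ is fixed by $d\sigma=-\mathrm{Id}$, and so vanishes. The isometries
$\phi_s$ slide $c$ along itself, so $c$ is a geodesic.

For any $w,b\in n_0^\perp$, the Killing field $x\mapsto w\times x+b$ of $\E$ is
reversed by $\sigma$, so it generates transvections. The orbit has initial
velocity $(w\times n_0,b\times n_0)$, which is an arbitrary tangent vector at
$\gamma_0$. Hence every geodesic through $\gamma_0$ is such an orbit.
\end{proof}

\begin{Note}
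If $w=0$, the geodesic is null and consists of parallel lines in a plane. If
$w\ne0$, a shift of origin along $\gamma_0$ makes $b$ parallel to $w$. Then
$\phi_s$ is a screw motion whose axis meets $\gamma_0$ orthogonally, and
$\G(\dot c,\dot c)=2\la w,b\ra$. The lines lie in a plane if the geodesic is
null, and sweep out a (hyperbolic) helicoid otherwise.
\end{Note}

\subsection{Normal congruences}

Let $x$ be the position vector of $S$ and $n$ its (future-pointing) unit
normal. The map taking a point of $S$ to its normal line is an immersion, since
$dx$ is injective and orthogonal to $n$. We use it to parameterise $\Sigma$. By
\eqref{e:G} the induced metric is $h=2\det(n,dn,dx)$, which vanishes at
umbilics.

Near any other point, take an orthonormal principal frame $e_1,e_2$ with
$\det(n,e_1,e_2)=1$ and dual coframe $\theta^1,\theta^2$. Then
\begin{equation}\label{e:rod}
dx=\theta^1e_1+\theta^2e_2,\qquad\qquad
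dn=\lambda_1\theta^1e_1+\lambda_2\theta^2e_2,
\end{equation}
and so $h$ is the Lorentzian metric
\begin{equation}\label{e:ind}
h=2\alpha\beta,\qquad\qquad
\alpha=(\lambda_1-\lambda_2)\theta^1,\quad\beta=\theta^2 .
\end{equation}

\begin{Main}
Let $\Sigma\subset\LL$ be the congruence of oriented normals of a $C^2$
(space-like) surface $S$ in $\E$. The Lorentzian metric that $\G$ induces on
$\Sigma$ has zero scalar curvature if and only if $S$ is Weingarten.
\end{Main}

\begin{proof}
We may suppose that $S$ is $C^3$ off the umbilics: by Proposition \ref{p:reg}
below, either condition forces this. For $\{i,j\}=\{1,2\}$, equation
\eqref{e:rod} gives
\[
(\lambda_i-\lambda_j)\theta^i\,e_i=dn-\lambda_j\,dx .
\]
Apply $d$ and take the inner product with $e_i$. Since $\la de_i,e_i\ra=0$,
\begin{equation}\label{e:key}
d\big((\lambda_i-\lambda_j)\theta^i\big)=-d\lambda_j\wedge\theta^i .
\end{equation}
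For $i=1$ this says $d\alpha=-d\lambda_2\wedge\theta^1$. For $i=2$ the terms in
$d\lambda_1$ cancel, leaving
$(\lambda_1-\lambda_2)\,d\beta=d\lambda_2\wedge\beta$. That is,
\begin{equation}\label{e:str}
d\alpha=-\omega\wedge\alpha,\qquad d\beta=\omega\wedge\beta,
\qquad\text{where}\quad\omega=\frac{d\lambda_2}{\lambda_1-\lambda_2}.
\end{equation}
These are the structure equations of $h=2\alpha\beta$. Indeed, if $E,F$ is the
null frame dual to $\alpha,\beta$, the connection $\nabla E=\omega E$,
$\nabla F=-\omega F$ preserves $h$, and \eqref{e:str} says that it has no
torsion. The Gauss curvature $\K$ of $h$, which is half its scalar curvature,
is therefore given by
\begin{equation}\label{e:curv}
\K\,\alpha\wedge\beta=d\omega
=-\frac{d\lambda_1\wedge d\lambda_2}{(\lambda_1-\lambda_2)^2}.
\end{equation}
Thus $\K=0$ if and only if $d\lambda_1\wedge d\lambda_2=0$.
\end{proof}

\begin{Note}
Nothing is lost by omitting the umbilics. On a $C^3$ surface, functional
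dependence across umbilics is expressed through the $C^1$ functions
$T=\lambda_1+\lambda_2$ and $D=(\lambda_1-\lambda_2)^2$, by $dT\wedge dD=0$.
Off the umbilics this is equivalent to $d\lambda_1\wedge d\lambda_2=0$. At an
umbilic it is automatic, because $D$ has a minimum there.
\end{Note}

\begin{Note}
On a Weingarten surface, $\omega=d\varphi$ locally. By \eqref{e:str} we can
then write $e^{\varphi}\alpha=du$ and $e^{-\varphi}\beta=dv$, so that
$h=2\,du\,dv$. The level curves of $u$ and $v$ are the lines of curvature,
which is Lie's theorem.
\end{Note}

\subsection{Differentiability}

This subsection is not needed for surfaces of class $C^4$, where every step
above is classical. If $S$ is $C^3$, then $\Sigma$ is $C^2$, the quantities
$\lambda_i,e_i,\theta^i$ are $C^1$ off the umbilics, and the connection form
$\omega$ is continuous. The curvature form $d\omega$ is then taken in the sense
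of distributions. Equation \eqref{e:curv} remains valid, because
$d(a\,db)=da\wedge db$ for $C^1$ functions $a,b$, as one sees by smoothing.

It remains to pass from $C^2$ to $C^3$.

\begin{Prop}\label{p:reg}
Let $S$ be a $C^2$ (space-like) surface without umbilics. If $\Sigma$ is a
$C^2$ surface, or if $\lambda_1,\lambda_2$ are $C^1$, then $S$ is $C^3$.
\end{Prop}

\begin{proof}
Write $S$ locally as the graph of a function $f$. The gradient of $f$ is a
smooth function of $n$, so it is enough to show that $n$ is $C^2$ on $S$.

Suppose that $(n,p)$ is a regular $C^2$ parameterisation of $\Sigma$. Then
$x=p+rn$ with $r$ of class $C^1$, and $\la dx,n\ra=0$ gives
$dr=-\epsilon\la dp,n\ra$. So $r$ and the immersion $x$ are $C^2$ in these
parameters, and $n$ is $C^2$ on $S$.

Suppose instead that $\lambda_1,\lambda_2$ are $C^1$. The mean curvature
equation $a^{kl}(Df)f_{kl}=\lambda_1+\lambda_2$ is elliptic, and its
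coefficients and right-hand side are $C^1$. A $C^2$ solution of such an
equation lies in $W^{3,2}_{\mathrm{loc}}$ \cite[Theorem 9.19]{GT}. Hence $e_i$
and $\theta^i$ lie in $C^0\cap W^{1,2}_{\mathrm{loc}}$, where the product rule
holds. So \eqref{e:key} is valid almost everywhere, and it shows that
$d\theta^1$ and $d\theta^2$ are continuous. With $\psi=\la de_1,e_2\ra$,
differentiation of $\theta^i=\la dx,e_i\ra$ gives
\[
d\theta^1=\psi\wedge\theta^2,\qquad\qquad d\theta^2=-\psi\wedge\theta^1,
\]
so $\psi$ is continuous. The normal components
$\la de_i,n\ra=-\lambda_i\theta^i$ are also continuous. Thus $e_i$ and
$\theta^i$ are $C^1$, and by \eqref{e:rod} so is $dn$.
\end{proof}

\end{document}
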